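\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\Ui}{U^\imath}
\newcommand{\Fi}{F^\imath}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tD}{\widetilde\Delta}
\DeclareMathOperator{\Ser}{Ser}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Drinfeld coproducts for $\imath$quantum affinizations]{Drinfeld coproducts and a PBW theorem for $\imath$quantum affinizations}
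\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a symmetrizable Kac--Moody algebra, let $\tau$ be a diagram involution that does not interchange adjacent nodes, and let $\Ui$ be the algebra attached to $(\g,\tau)$ by the Drinfeld type relations of affine $\imath$quantum groups. We construct a homomorphism $\Delta$ from $\Ui$ to a completed tensor product of $\Ui$ and the quantum affinization $U$ of $\g$. On currents it is given by a closed formula with three terms. We prove that $\Ui$ embeds in a completion of $U$ and satisfies a Poincar\'e--Birkhoff--Witt type theorem. We also show that $\Delta$ is coassociative with respect to the Drinfeld coproduct of $U$, and that every $\Ui$-module can be tensored with restricted $U$-modules of any level.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a finite dimensional complex simple Lie algebra with Chevalley generators $e_i,f_i$, let $\tau$ be a diagram involution, and let $C\in\C^\times$. The loop algebra $\g[t,t^{-1}]$ has an involution exchanging $e_it^r$ and $C^rf_{\tau i}t^{-r}$. Its fixed point subalgebra is generated by the coefficients of the currents $e_i(z)+f_{\tau i}(1/Cz)$. These currents are primitive, so their action on a tensor product can be read off at once.

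For quantum affine algebras, the coproduct adapted to the currents of \cite{Dr} is the Drinfeld coproduct (see \cite{DI}). It underlies Hernandez's fusion product \cite{H} for quantum affinizations of Kac--Moody algebras, where no Drinfeld--Jimbo coproduct is available. The difficult point is its compatibility with the Serre relations, which Damiani \cite{Da} proved in all symmetrizable types. Kong \cite{K} constructed the corresponding homomorphism from a quantum affine vertex algebra to a twisted tensor product of two such algebras.

The fixed point subalgebras above are quantized by affine $\imath$quantum groups, which are coideal subalgebras in the sense of Letzter \cite{Le} and Kolb \cite{Ko}. Drinfeld type presentations for them were found by Lu and Wang \cite{LW} in split $ADE$ types, by Zhang \cite{Z} in all split types, and by Lu, Wang and Zhang \cite{LWZ} in quasi-split types. The same relations make sense for Kac--Moody algebras. We call the resulting algebras \emph{$\imath$quantum affinizations}; they include the $\imath$quantum toroidal algebras. Lu and Ruan \cite{LR} mapped those of star-shaped type to $\imath$Hall algebras, and proved in \cite{LR2} that this map is injective in finite and affine types.

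Two basic problems have, as far as we know, remained open. The first is to find a Drinfeld coproduct for these algebras. Even in finite type only partial formulas are known, and they concern the usual coideal coproduct. Prze\'zdziecki \cite{P} and Li--Prze\'zdziecki \cite{LP} computed it on the Cartan currents up to triangular terms in classical types. For twisted Yangians, see the recent papers \cite{HL,R}. The second problem is to show, for a general Kac--Moody algebra, that the relations define an algebra of the expected size which is a coideal subalgebra of the quantum affinization. The proofs in finite type use a Drinfeld--Jimbo presentation, which is not available in general.

We solve both problems for all symmetrizable Kac--Moody algebras and all $\tau$ that do not interchange adjacent nodes (Theorem \ref{thm:main}). This includes every split type. As applications we obtain tensor products with restricted modules of any level, representations by vertex operators, and a fusion product for finite dimensional modules. We do not treat involutions that interchange adjacent nodes, and we do not compare our coproduct with the usual one in finite type.

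The method comes from \cite{K}, where two devices are combined. Cartan currents twist the tensor product so that all summands of the coproduct of a current obey the same exchange relation. A Serre element is then recognized as a normally ordered product evaluated on a string of points, and the terms of its coproduct that break the string disappear. Our currents have no normally ordered products, since neither their large nor their small modes act by zero. We therefore record the string $v^n,v^{n-2},\dots,v^{-n}$ through its sum $[n+1]_v$. We show that the inhomogeneous Serre element satisfies an eigenvalue equation with this number, and that no proper part of the string can satisfy it.

We also use ideas from elsewhere. A coaction with three terms appears in the work of Feigin, Jimbo, Mukhin and Vilkoviskiy \cite{FJMV}, for a comodule algebra over quantum toroidal $\mathfrak{gl}_1$. Commutators with the first Cartan mode are applied to Serre relations in \cite{LW,Z}. The filtration argument follows \cite{Le,Ko}, and the shuffle map is that of Feigin--Odesskii and Enriquez (see \cite{E}).

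Sections \ref{sec:U} and \ref{sec:Ui} introduce quantum affinizations and $\imath$quantum affinizations. Section \ref{sec:serre} studies Serre elements. The coproduct and the PBW theorem are established in Section \ref{sec:cop}.

All algebras are over $\C$, and $q\in\C^\times$ is not a root of unity. We write $[s]_v=(v^s-v^{-s})/(v-v^{-1})$ and $\delta(z)=\sum_{r\in\Z}z^r$.

\section{Quantum affinizations}\label{sec:U}

Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix with simple roots $\alpha_i$, and let $d_i$ be positive integers such that $(d_ia_{ij})$ is symmetric. Put $q_i=q^{d_i}$, $q_{ij}=q^{d_ia_{ij}}$ and
\[
g_{ij}(t)=\frac{q_{ij}-t}{1-q_{ij}t}\in\C[[t]].
\]
Let $p_{ij}=w-q_{ij}z$ and $p'_{ij}=q_{ij}w-z$ if $a_{ij}\ne0$, and let $p_{ij}=p'_{ij}=1$ otherwise. Then
\begin{equation}\label{eq:pg}
p_{ij}\,g_{ij}(z/w)=p'_{ij},\qquad p'_{ij}\,g_{ij}(w/z)=p_{ij}.
\end{equation}
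For currents $X_i,X'_j$ labelled by $i$ and $j$, set
\[
\{X_i(z),X'_j(w)\}=p_{ij}X_i(z)X'_j(w)-p'_{ij}X'_j(w)X_i(z).
\]
If $a_{ij}=-n<0$, we also set
\begin{multline*}
\Ser(X_i,X_j)=\Sym\sum_{s=0}^{n+1}(-1)^s\begin{bmatrix}n+1\\ s\end{bmatrix}_{q_i}\\
\times X_i(z_1)\cdots X_i(z_{n+1-s})X_j(w)X_i(z_{n+2-s})\cdots X_i(z_{n+1}),
\end{multline*}
where $\Sym$ is the sum over all permutations of $z_1,\dots,z_{n+1}$.

\begin{de}
The \emph{quantum affinization} $U$ is generated by an invertible central element $\gamma$ and the coefficients of
\[
e_i(z)=\sum_{r\in\Z}e_{i,r}z^r,\quad f_i(z)=\sum_{r\in\Z}f_{i,r}z^r,\quad
\psi_i^\pm(z)=\sum_{m\ge0}\psi^\pm_{i,\pm m}z^{\pm m},
\]
subject to $\psi^+_{i,0}\psi^-_{i,0}=1$, $[\psi_i^\pm(z),\psi_j^\pm(w)]=0$ and
\begin{align*}
\text{(U1)}\quad&\psi_i^+(z)\psi_j^-(w)=\frac{g_{ij}(z/w)}{g_{ij}(\gamma z/w)}\psi_j^-(w)\psi_i^+(z),\\
\text{(U2)}\quad&\psi_i^+(z)e_j(w)=g_{ij}(z/w)\,e_j(w)\psi_i^+(z),\\
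&\psi_i^+(z)f_j(w)=g_{ij}(\gamma z/w)^{-1}f_j(w)\psi_i^+(z),\\
\text{(U3)}\quad&\psi_i^-(z)e_j(w)=g_{ij}(w/z)^{-1}e_j(w)\psi_i^-(z),\\
&\psi_i^-(z)f_j(w)=g_{ij}(w/z)\,f_j(w)\psi_i^-(z),\\
\text{(U4)}\quad&[e_i(z),f_j(w)]=\frac{\delta_{ij}}{q_i-q_i^{-1}}\big(\delta(\gamma z/w)\psi_i^+(z)-\delta(z/w)\psi_i^-(z)\big),\\
\text{(U5)}\quad&\{e_i(z),e_j(w)\}=0=\{f_i(z^{-1}),f_j(w^{-1})\},\\
\text{(U6)}\quad&\Ser(e_i,e_j)=0=\Ser(f_i,f_j)\qquad\text{if }a_{ij}<0.
\end{align*}
\end{de}

If $x^\pm_{i,r}$, $\phi^\pm_{i,\pm m}$ and $c$ are Drinfeld's usual generators, then $\gamma=c^2$, $e_{i,r}=x^+_{i,r}$, $f_{i,r}=c^{-r}x^-_{i,r}$ and $\psi^\pm_{i,\pm m}=c^{m/2}\phi^\pm_{i,\pm m}$.

The algebra $U$ is graded by \emph{weight}, with $e_{i,r}$ and $f_{i,r}$ of weights $\alpha_i$ and $-\alpha_i$. It is also graded by \emph{degree}, which is the mode index; we write $U=\bigoplus_mU_m$. Let $U^+$ and $U^-$ be the subalgebras generated by the $e_{i,r}$ and by the $f_{i,r}$, with weight spaces $U^+_\beta$ and $U^-_{-\beta}$. Let $U^0$ be generated by $\gamma^{\pm1}$ and the $\psi^\pm_{i,\pm m}$.

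\begin{thm}[\cite{H}]\label{thm:tri}
Multiplication $U^+\ot U^0\ot U^-\to U$ is bijective. The algebras $U^\pm$ are presented by {\rm(U5)} and {\rm(U6)}. The ordered monomials in $\gamma^{\pm1}$, $(\psi^+_{i,0})^{\pm1}$ and $\psi^\pm_{i,\pm m}$ $(m>0)$ form a basis of $U^0$.
\end{thm}

The central element plays no role in this theorem. Indeed, take the commutator of a relation in (U5) or (U6) with a generator of the opposite sign. Its $\psi^+$ part and its $\psi^-$ part depend on $\gamma$ only through rescalings of modes. Note also that $f_{i,r}\mapsto e_{i,-r}$ is an isomorphism $U^-\to U^+$.

For an algebra $\cA$, let $\cA\hot U$ be the algebra of series $x=\sum_{m\ge m_0}x_m$ with $x_m\in\cA\ot U_m$. Let $M$ be an $\cA$-module and $W$ a $U$-module. Call $x$ \emph{summable} if each vector of $M\ot W$ is killed by almost all $x_m$. The summable elements form a subalgebra, which acts on $M\ot W$. We call $W$ \emph{restricted} if each vector is killed by $e_{i,r}$, $f_{i,r}$ and $\psi^+_{i,r}$ for all large $r$.

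The Drinfeld coproduct is a homomorphism $\Delta_U:U\to U\hot U$ (see \cite{Da}). In our normalization, with $\gamma_2=1\ot\gamma$, it is given by $\gamma\mapsto\gamma\ot\gamma$ and
\begin{equation}\label{eq:DeltaU}
\begin{aligned}
e_i(z)&\mapsto1\ot e_i(z)+e_i(z)\ot\psi_i^+(z),\\
f_i(z)&\mapsto f_i(z/\gamma_2)\ot1+\psi_i^-(z/\gamma_2)\ot f_i(z),\\
\psi_i^+(z)&\mapsto\psi_i^+(z)\ot\psi_i^+(z),\qquad
\psi_i^-(z)\mapsto\psi_i^-(z/\gamma_2)\ot\psi_i^-(z).
\end{aligned}
\end{equation}
It makes the tensor product of two restricted modules a restricted module. We use $\Delta_U$ only in the statement of coassociativity.

\begin{lem}\label{lem:partial}
For $J\subset I$ there are derivations $\partial_J,\partial'_J$ of $U$, of degrees $-1$ and $1$, such that for $i\in J$
\begin{align*}
\partial_Je_i(z)&=ze_i(z),&\partial'_Je_i(z)&=z^{-1}e_i(z),\\
\partial_Jf_i(z)&=-zf_i(z),&\partial'_Jf_i(z)&=-\gamma z^{-1}f_i(z),\\
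\partial_J\psi_i^+(z)&=(1-\gamma)z\psi_i^+(z),&\partial'_J\psi_i^-(z)&=(1-\gamma)z^{-1}\psi_i^-(z),
\end{align*}
and which vanish on all other generators.
\end{lem}

\begin{proof}
Each relation other than (U4) is multiplied by a Laurent polynomial. For (U4) with $i=j\in J$, the left side is multiplied by $z-w$ or by $z^{-1}-\gamma w^{-1}$. Evaluating these at $w=\gamma z$ and $w=z$ gives the required factors on the right side.
\end{proof}

\section{$\imath$Quantum affinizations}\label{sec:Ui}

Fix an involution $\tau$ of $I$, possibly the identity, such that
\[
a_{\tau i,\tau j}=a_{ij},\qquad d_{\tau i}=d_i,\qquad a_{i,\tau i}=0\ \text{ whenever }\tau i\ne i.
\]
Write $\mathbf i=\{i,\tau i\}$. If $a_{ij}<0$, the orbits $\mathbf i$ and $\mathbf j$ are disjoint.

For parameters $v,\kappa$, define polynomials $P_n$ by $P_{-1}=1$, $P_0=x-y$ and
\begin{equation}\label{eq:P}
P_n(x,y)=P_{n-2}(x,y)\big((v^nx-y)(v^{-n}x-y)+[n]_v^2\kappa\big)\qquad(n\ge1).
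\end{equation}
At $\kappa=0$ we have $P_n=\sum_s(-1)^s\left[\begin{smallmatrix}n+1\\ s\end{smallmatrix}\right]_vx^{n+1-s}y^s$. Factorized polynomials of this kind are familiar from the $q$-Onsager algebra \cite{BV}.

\begin{de}
Let $\Fi$ be the algebra generated by an invertible central element $C$ and the coefficients of $B_i(z)=\sum_{r\in\Z}B_{i,r}z^r$ and $\Phi_i(z)=\sum_{m\ge0}\Phi_{i,m}z^m$, with $\Phi_{i,0}$ invertible, subject to
\begin{align*}
\text{(I1)}\quad&[\Phi_i(z),\Phi_j(w)]=0,\\
\text{(I2)}\quad&\Phi_i(z)B_j(w)=\frac{g_{ij}(z/w)}{g_{\tau i,j}(Czw)}B_j(w)\Phi_i(z),\\
\text{(I3)}\quad&\{B_i(z),B_j(w)\}=\frac{\delta_{j,\tau i}\,\delta(Czw)}{q_i-q_i^{-1}}\big(p'_{ij}\Phi_i(z)-p_{ij}\Phi_j(w)\big).
\end{align*}
For $a_{ij}=-n<0$ and $k,l\in\Z$, define the \emph{Serre element}
\[
S_{ij}^{k,l}=P_n(x,y)B_{j,l}.
\]
Here $x$ and $y$ are left and right multiplication by $B_{i,k}$, and $v=q_i$. If $\tau i=i$, then $\kappa$ is the central element $-q_i\Phi_{i,0}C^k$; otherwise $\kappa=0$. The \emph{$\imath$quantum affinization} $\Ui$ is the quotient of $\Fi$ by the relations
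\[
\text{(I4)}\quad S_{ij}^{k,l}=0.
\]
\end{de}

\begin{rem}
In the notation of \cite{LW,Z,LWZ}, we have $\Phi_i(z)=-q_i^{-2}\mathbb K_i\Theta_i(z)$ if $\tau i=i$, and $\Phi_i(z)=\mathbb K_{\tau i}\Theta_i(z)$ otherwise. For example, if $\tau i=i$ and $a_{ij}=-1$, then (I4) reads
\[
B_{i,k}^2B_{j,l}-[2]_{q_i}B_{i,k}B_{j,l}B_{i,k}+B_{j,l}B_{i,k}^2=-q_i^{-1}\mathbb K_iC^kB_{j,l}.
\]
For finite type and transcendental $q$, those papers show that the current relations present the universal affine $\imath$quantum group. Some of them state the Serre relations for arbitrary modes; see Remark \ref{rem:modes}.
\end{rem}

Let $\cH$ be the commutative ring $\C[C^{\pm1},\Phi_{i,0}^{\pm1},\Phi_{i,m}:i\in I,\ m\ge1]$. Filter $\Ui$ by giving each $B_{i,r}$ filtration degree $1$ and the other generators filtration degree $0$. Let $R=\C[C^{\pm1},k_i^{\pm1}]$, with one variable $k_i=k_{\tau i}$ for each orbit. Put
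\[
\theta_i(z)=\frac{1-Cz^2}{1-q_i^{-2}Cz^2}\ \text{ if }\tau i=i,\qquad\theta_i(z)=1\ \text{ otherwise}.
\]

\begin{lem}\label{lem:eps}
{\rm(1)} There is a homomorphism $\epsilon:\Ui\to R$ with $\epsilon(C)=C$, $\epsilon(B_i(z))=0$ and $\epsilon(\Phi_i(z))=k_i\theta_i(z)$.

{\rm(2)} For each $\tau$-orbit $J$ there is a derivation $D_J$ of $\Fi$ with
\[
D_JB_i(z)=(z^{-1}-Cz)B_i(z)\qquad(i\in J),
\]
which vanishes on all other generators.
\end{lem}

\begin{proof}
In both parts only (I3) with $j=\tau i$ needs checking. Part (1) is clear if $\tau i\ne i$. If $\tau i=i$, then on the support of $\delta(Czw)$ both $p'_{ii}\theta_i(z)$ and $p_{ii}\theta_i(w)$ equal $q_i^2(w-z)$. For (2), the polynomial $z^{-1}-Cz+w^{-1}-Cw$ vanishes when $Czw=1$.
\end{proof}

\section{Serre elements}\label{sec:serre}

In this section we fix $i,j\in I$ with $a_{ij}=-n<0$. We write $v=q_i$, $[s]=[s]_v$ and $\omega=(n+1)\alpha_i+\alpha_j$.

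\begin{prop}\label{prop:eigen}
In $\Fi$ we have
\[
D_{\mathbf i}S_{ij}^{k,l}=[n+1]\,D_{\mathbf j}S_{ij}^{k,l},\qquad
D_{\mathbf j}S_{ij}^{k,l}=S_{ij}^{k,l+1}-CS_{ij}^{k,l-1}.
\]
In particular, every $D_J$ induces a derivation of $\Ui$.
\end{prop}

\begin{proof}
The second formula is immediate. For the first, put
\[
b=B_{i,k},\quad b_+=B_{i,k+1},\quad b_-=CB_{i,k-1},\quad Y=B_j(w),\quad\zeta=w^{-1}-Cw.
\]
Let $h=-vC^k\Phi_{i,1}/(v-v^{-1})$ if $\tau i=i$, and let $h=0$ otherwise. Taking coefficients in (I2) and (I3), we get
\begin{equation}\label{eq:bb}
\begin{gathered}
b_+b=v^2bb_+-vh,\qquad b_-b=v^{-2}bb_-+v^{-1}h,\\
hb=bh+[2]\kappa(b_+-b_-),
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:bY}
\begin{gathered}
b_+Y-v^{-n}Yb_+=w^{-1}(v^{-n}x-y)Y,\\
b_-Y-v^nYb_-=Cw(v^nx-y)Y,\qquad hY-Yh=-[n]\kappa\zeta Y.
\end{gathered}
\end{equation}
Since $D_{\mathbf i}b=b_+-b_-$, for any polynomial $p$ we have
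\[
D_{\mathbf i}\,p(b)=\frac{p(T)-p(x)}{T-x}(b_+-b_-),
\]
where $T$ is right multiplication by $b$. We may evaluate the right side in the free $\C[\kappa,x]$-module with basis $b_+,b_-,h$, on which $T$ acts by \eqref{eq:bb}.

Extend scalars to $\C(\xi,\xi')$ by $x=\xi+\xi'$ and $\kappa=(v-v^{-1})^2\xi\xi'$, and put $x_s=v^s\xi+v^{-s}\xi'$. Then $b_+-b_-=E_++E_-$, where
\[
E_+=\frac{\xi b_++\xi'b_--h/(v-v^{-1})}{\xi-\xi'}
\]
and $E_-$ is obtained by interchanging $\xi$ and $\xi'$. By \eqref{eq:bb}, $TE_\pm=x_{\pm2}E_\pm$.

Treat $y$ for the moment as a scalar variable. By \eqref{eq:P}, $P_n(x,y)=\prod_s(x_s-y)$, where $s$ runs over $-n,-n+2,\dots,n$. Replacing $x$ by $x_{\pm2}$ shifts $s$ by $\pm2$. Since $x_{\pm(n+2)}-x_{\mp n}=[n+1](x_{\pm2}-x)$, we obtain
\[
\frac{P_n(x_{\pm2},y)-P_n(x,y)}{x_{\pm2}-x}=[n+1]P_{n-2}(x,y)(x_{\pm n}-y).
\]
Moreover $x_nE_++x_{-n}E_-=v^nxb_+-v^{-n}xb_--[n]h$. Hence the terms of $D_{\mathbf i}(P_n(x,y)Y)$ in which a factor to the left of $Y$ is differentiated add up to
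\[
[n+1]P_{n-2}(x,y)\big((v^nx-y)b_+Y-(v^{-n}x-y)b_-Y-[n]hY\big).
\]

The relations \eqref{eq:bb} hold in the opposite algebra with $b_+$ and $b_-$ interchanged, and $P_n(y,x)=(-1)^{n+1}P_n(x,y)$. So the remaining terms add up to
\[
-[n+1]P_{n-2}(x,y)\big((v^ny-x)Yb_--(v^{-n}y-x)Yb_+-[n]Yh\big).
\]
The total is $[n+1]P_{n-2}(x,y)$ applied to
\[
(v^nx-y)(b_+Y-v^{-n}Yb_+)-(v^{-n}x-y)(b_-Y-v^nYb_-)-[n](hY-Yh).
\]
By \eqref{eq:bY} and \eqref{eq:P}, the total equals $[n+1]\zeta P_n(x,y)Y$. This proves the first formula.
\end{proof}

Let $\cQ$ be the algebra generated by $e_r=e_{i,r}$ and $y_l=e_{j,l}$, subject only to (U5). Thus
\begin{align}
e_{r'+1}e_r+e_{r+1}e_{r'}&=v^2(e_re_{r'+1}+e_{r'}e_{r+1}),\label{eq:ee}\\
e_{r+1}y_l-v^{-n}e_ry_{l+1}&=v^{-n}y_le_{r+1}-y_{l+1}e_r.\label{eq:ey}
\end{align}
We write $\beta<\omega$ if $\omega-\beta$ is a nonzero sum of simple roots. For such $\beta$ we have $\cQ_\beta=U^+_\beta$.

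Define $\sigma:\cQ_{a\alpha_i+\alpha_j}\to\C[t_0^{\pm1},\dots,t_a^{\pm1}]$ by sending $e_{r_1}\cdots e_{r_c}y_le_{r_{c+1}}\cdots e_{r_a}$ to
\[
\Sym\Big(t_0^l\,t_1^{r_1}\cdots t_a^{r_a}\prod_{1\le s<s'\le a}\frac{v^2t_s-t_{s'}}{t_s-t_{s'}}
\prod_{s=1}^c(v^{-n}t_s-t_0)\prod_{s=c+1}^a(t_s-v^{-n}t_0)\Big).
\]
Here $\Sym$ sums over permutations of $t_1,\dots,t_a$. Define $\sigma$ on $\cQ_{a\alpha_i}$ in the same way, omitting all factors that contain $t_0$. The map respects \eqref{eq:ee}, because that relation gives an expression antisymmetric in two adjacent variables. It visibly respects \eqref{eq:ey}. Under $\sigma$, the derivations $e_r\mapsto e_{r+m}$ and $y_l\mapsto y_{l+m}$ become multiplication by $t_1^m+\dots+t_a^m$ and by $t_0^m$.

Let $S_l\in\cQ_\omega$ be the element $P_n(x,y)y_l$, where $\kappa=0$ and $x,y$ denote left and right multiplication by $e_0$.

\begin{prop}\label{prop:shuffle}
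{\rm(1)} The map $\sigma$ is injective on $\cQ_\beta$ for all $\beta<\omega$.

{\rm(2)} Every coefficient of $\Ser(e_i,e_j)$ is a linear combination in $\cQ$ of the elements $S_l$.
\end{prop}

\begin{proof}
By \eqref{eq:ee}, the words $e_{r_1}\cdots e_{r_a}$ with $r_1\ge\dots\ge r_a$ span $\cQ_{a\alpha_i}$. Their images are nonzero multiples of distinct Hall--Littlewood Laurent polynomials with parameter $v^{-2}$ \cite[III.1--2]{M}. So $\sigma$ is injective on $\cQ_{a\alpha_i}$.

Let $N_s$ be the span of the words with exactly one letter $y_l$ and at most $s$ letters to its right. We claim that
\begin{equation}\label{eq:string}
y_le_{r_1}\cdots e_{r_s}\equiv\prod_{m=1}^sv^{(n-2m+2)r_m}\;y_{l+r_1+\dots+r_s}e_0^s\pmod{N_{s-1}}.
\end{equation}
For $s=1$ this follows from \eqref{eq:ey}. Assume it for $s$. Put $\rho=v^{n-2s+2}$, and let $\mu(l,r)$ be the class of $\rho\,y_{l+1}e_0^se_r-v^2y_le_0^se_{r+1}$ modulo $N_s$. Multiplying \eqref{eq:ee} on the left by $y_le_0^{s-1}$ gives
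\[
\rho^{r'}\mu(l+r',r)+\rho^r\mu(l+r,r')=0.
\]
Taking first $r=r'=0$ and then $r'=0$, we see that $\mu=0$. This proves \eqref{eq:string} for $s+1$.

It follows that every element of $N_{s_0}\cap\cQ_{a\alpha_i+\alpha_j}$ has the form
\[
\eta=\sum_{s\le s_0}\sum_lu_{s,l}\,y_le_0^s,\qquad u_{s,l}\in\cQ_{(a-s)\alpha_i}.
\]
Suppose that $s_0\le\min(n,a)$ and $\sigma(\eta)=0$. Specialize $s_0$ of the variables $t_1,\dots,t_a$ to the string $v^nt_0,v^{n-2}t_0,\dots,v^{n-2s_0+2}t_0$. A summand of $\Sym$ vanishes unless the first member of the string is placed to the right of $y_l$, and each later member is placed to the right of its predecessor. So only $s=s_0$ contributes. The result is $\sum_l\sigma(u_{s_0,l})t_0^l$ times a factor that is nonzero, because the string does not reach $v^{-n}t_0$. Hence all $u_{s_0,l}$ vanish, and $\eta=0$ by induction on $s_0$. Thus $\sigma$ is injective on $N_n\cap\cQ_{a\alpha_i+\alpha_j}$, which proves (1).

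The computation in Proposition \ref{prop:eigen} uses only \eqref{eq:bb} and \eqref{eq:bY}. It therefore applies to $\cQ$, with $C=1$ and $h=\kappa=0$. It shows that $\sigma(S_l)$ is killed by
\[
\sum_{s=1}^{n+1}(t_s-t_s^{-1})-[n+1](t_0-t_0^{-1}),
\]
so $\sigma(S_l)=0$. Since $S_l\equiv\pm y_le_0^{n+1}$ modulo $N_n$, the $S_l$ span the kernel of $\sigma$ on $\cQ_\omega$. Finally, $\sigma$ sends each coefficient of $\Ser(e_i,e_j)$ to a multiple of $\sigma(S_0)=0$. This proves (2).
\end{proof}

\section{Coproduct of $\imath$quantum affinizations}\label{sec:cop}

We now come to the main theorem. Put $C'=C\ot\gamma^{-1}$ and $\bar z=1/(C'z)$.

\begin{thm}\label{thm:main}
{\rm(1)} There is an algebra homomorphism $\Delta:\Ui\to\Ui\hot U$ with $\Delta(C)=C'$ and
\begin{align}
\Delta(B_i(z))&=1\ot e_i(z)+B_i(z)\ot\psi_i^+(z)+\Phi_i(z)\ot f_{\tau i}(\bar z)\psi_i^+(z),\label{eq:DB}\\
\Delta(\Phi_i(z))&=\Phi_i(z)\ot\psi^-_{\tau i}(\bar z)\psi_i^+(z).\label{eq:DPhi}
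\end{align}

{\rm(2)} The homomorphism $\iota=(\epsilon\ot1)\Delta:\Ui\to R\hot U$ is injective. The assignment $e_{i,r}\mapsto B_{i,r}$ and multiplication induce a linear isomorphism
\[
U^+\ot\cH\longrightarrow\gr\Ui.
\]

{\rm(3)} If $M$ is a $\Ui$-module and $W$ is a restricted $U$-module, then $\Delta$ makes $M\ot W$ a $\Ui$-module. For restricted modules $W_1$ and $W_2$, we have
\[
(M\ot W_1)\ot W_2=M\ot(W_1\ot W_2)
\]
as $\Ui$-modules, where $U$ acts on $W_1\ot W_2$ through $\Delta_U$.
\end{thm}

Thus $\iota$ realizes $\Ui$ as a coideal subalgebra for the Drinfeld coproduct, with
\begin{equation}\label{eq:iota}
\iota(B_i(z))=e_i(z)+k_i\theta_i(z)f_{\tau i}(\bar z)\psi_i^+(z).
\end{equation}
The proof is divided into four propositions.

\begin{prop}\label{prop:quad}
The formulas in Theorem {\rm\ref{thm:main}(1)} define a homomorphism $\tD:\Fi\to\Fi\hot U$.
\end{prop}

\begin{prop}\label{prop:cartan}
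Each $\tD(S_{ij}^{k,l})$ lies in $\Fi\hot U^0$. Its coefficients in $\Fi$ are combinations of monomials containing exactly one mode of $B_j$.
\end{prop}

\begin{prop}\label{prop:pbw}
The map $(\epsilon\ot1)\tD$ induces an injective homomorphism $\iota:\Ui\to R\hot U$, and $U^+\ot\cH\to\gr\Ui$ is well defined and bijective.
\end{prop}

\begin{prop}\label{prop:zero}
The image of $\tD(S_{ij}^{k,l})$ in $\Ui\hot U$ is zero.
\end{prop}

We first deduce the theorem and its consequences from these statements.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Propositions \ref{prop:quad} and \ref{prop:zero}, and part (2) is Proposition \ref{prop:pbw}.

For $\xi\in W$, the series $\psi_i^+(z)\xi$ is a polynomial, and $f_{\tau i}(\bar z)\psi_i^+(z)\xi$ has only finitely many negative powers of $z$. Hence the coefficients of \eqref{eq:DB} and \eqref{eq:DPhi} are summable on $M\ot W$, which is therefore a $\Ui$-module.

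Let $\gamma_1,\gamma_2$ denote the actions of $\gamma$ on $W_1,W_2$. Put $z_1=\gamma_1/(Cz)$ and $z_2=\gamma_1\gamma_2/(Cz)$, and abbreviate $\psi^+=\psi_i^+(z)$. By \eqref{eq:DeltaU}, the current $B_i(z)$ acts on both triple products as
\begin{multline*}
1\ot1\ot e_i(z)+1\ot e_i(z)\ot\psi^++B_i(z)\ot\psi^+\ot\psi^+\\
+\Phi_i(z)\ot f_{\tau i}(z_1)\psi^+\ot\psi^+
+\Phi_i(z)\ot\psi^-_{\tau i}(z_1)\psi^+\ot f_{\tau i}(z_2)\psi^+.
\end{multline*}
Likewise $\Phi_i(z)$ acts on both as $\Phi_i(z)\ot\psi^-_{\tau i}(z_1)\psi^+\ot\psi^-_{\tau i}(z_2)\psi^+$, and $C$ acts as $C\gamma_1^{-1}\gamma_2^{-1}$.
\end{proof}

\begin{coro}
For any nonzero values of $C$ and the $k_i$, the map $\iota$ makes every restricted $U$-module a $\Ui$-module. If $a_{ij}\in\{0,-1\}$ for all $i\ne j$, then $\Ui$ acts on the level one Fock modules of {\rm\cite{FJ,J}}, and each $B_i(z)$ acts as the sum \eqref{eq:iota} of two vertex operators.
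\end{coro}

\begin{proof}
Take for $M$ a one dimensional module given by $\epsilon$.
\end{proof}

\begin{coro}
Let $M$ and $V$ be finite dimensional modules for $\Ui$ and $U$, such that $C$ acts on $M$ by a scalar and $\gamma$ acts on $V$ by $1$. Multiply the action of $U_m$ on $V$ by $u^m$. Then $\Delta(\Ui)$ acts on $M\ot V$ by rational functions of $u$. For all but finitely many $u\in\C^\times$ they define a $\Ui$-module, on which $\Phi_i(z)$ acts as
\[
\Phi_i(z)\ot\psi^-_{\tau i}(u/Cz)\,\psi_i^+(uz).
\]
\end{coro}

\begin{proof}
We have a homomorphism $\Ui\to\End(M\ot V)((u))$. By (I2), the commutator with $\Phi_{i,0}^{-1}\Phi_{i,1}$ multiplies $B_i(w)$ by a nonconstant Laurent polynomial in $w$. Its minimal polynomial on $\End M$ gives a linear recurrence for the $B_{i,r}$. So $B_{i,r}$ acts by an exponential polynomial in $r\in\Z$. The same argument applies to $e_{i,r}$ and $f_{i,r}$ on $V$. By (I3) and (U4), $\Phi_{i,m}$ and $\psi^+_{i,m}$ act by exponential polynomials in $m$ for large $m$. Hence each coefficient of \eqref{eq:DB} sums to a rational function of $u$, with poles in a finite set that does not depend on the mode. The coefficients of \eqref{eq:DPhi} are Laurent polynomials in $u$.
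\end{proof}

\subsection{Some formulas}

Denote the three summands of \eqref{eq:DB}, in order, by $X_i^1(z)$, $X_i^2(z)$ and $X_i^3(z)$. Denote the right side of \eqref{eq:DPhi} by $\Psi_i(z)$.

The series $\Phi_i(z)$, $\psi_i^+(z)$ and $\psi^-_i(\bar z)$ involve only nonnegative powers of $z$, and the power $z^{-r}$ in $f_i(\bar z)$ comes with degree $r$. Consequently, in all products below, the coefficient of each monomial is a finite sum in each degree of $U$.

For given $i,j$, write $g=g_{ij}$ and $g'=g_{\tau i,j}=g_{i,\tau j}$. From (U1)--(U3) we get
\begin{equation}\label{eq:ex}
\begin{aligned}
\psi_i^+(z)f_{\tau j}(\bar w)&=g'(Czw)^{-1}f_{\tau j}(\bar w)\psi_i^+(z),\\
\psi_i^+(z)\psi^-_{\tau j}(\bar w)&=g'(C'zw)\,g'(Czw)^{-1}\psi^-_{\tau j}(\bar w)\psi_i^+(z),\\
\psi^-_{\tau i}(\bar z)e_j(w)&=g'(C'zw)^{-1}e_j(w)\psi^-_{\tau i}(\bar z),\\
\psi^-_{\tau i}(\bar z)f_{\tau j}(\bar w)&=g(z/w)\,f_{\tau j}(\bar w)\psi^-_{\tau i}(\bar z).
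\end{aligned}
\end{equation}

\begin{lem}\label{lem:X}
The currents $\Psi_i(z)$ commute with each other, and
\begin{align}
\Psi_i(z)X_j^a(w)&=\frac{g(z/w)}{g'(C'zw)}X_j^a(w)\Psi_i(z)&&(a=1,2,3),\label{eq:PsiX}\\
X_i^{a+1}(z)X_j^a(w)&=g(z/w)\,X_j^a(w)X_i^{a+1}(z)&&(a=1,2).\label{eq:XX}
\end{align}
Moreover, $\{X_i^a(z),X_j^a(w)\}=0$ for $a=1,3$. If $a_{ij}<0$, then also $\Ser(X_i^a,X_j^a)=0$ for $a=1,3$.
\end{lem}

\begin{proof}
The scalar in the second line of \eqref{eq:ex} is unchanged when $(i,z)$ and $(j,w)$ are interchanged. This proves that the $\Psi_i$ commute.

For $a=1$, formula \eqref{eq:PsiX} follows from (U2) and the third line of \eqref{eq:ex}. For $a=2$ or $3$, moving $\psi^-_{\tau i}(\bar z)$ past $\psi_j^+(w)$ gives the factor $g'(Czw)/g'(C'zw)$. The remaining factor is $g(z/w)/g'(Czw)$. It comes from (I2) if $a=2$, and from the first and fourth lines of \eqref{eq:ex} if $a=3$.

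For $a=1$, formula \eqref{eq:XX} is (U2). For $a=2$, both sides equal
\[
\frac{g(z/w)}{g'(Czw)}\,B_j(w)\Phi_i(z)\ot f_{\tau i}(\bar z)\psi_i^+(z)\psi_j^+(w).
\]

Finally, $X^3_{i_1}(z_1)\cdots X^3_{i_N}(z_N)$ equals
\[
\prod_{s<s'}g_{i_s,\tau i_{s'}}(Cz_sz_{s'})^{-1}\prod_s\Phi_{i_s}(z_s)\ot f_{\tau i_1}(\bar z_1)\cdots f_{\tau i_N}(\bar z_N)\prod_s\psi^+_{i_s}(z_s).
\]
Only the product of the $f$'s depends on the order of the factors. So the last assertions follow from (U5) and (U6).
\end{proof}

For a $\tau$-orbit $J$, consider the derivation
\begin{equation}\label{eq:cD}
\cD_J=D_J\ot1+1\ot\partial'_J-C'(1\ot\partial_J)
\end{equation}
of $\Fi\hot U$.

\begin{lem}\label{lem:cD}
If $i\in J$, then $\cD_JX_i^a(z)=(z^{-1}-C'z)X_i^a(z)$ for $a=1,2,3$. The derivation $\cD_J$ kills $C'$, all $\Psi_i(z)$, and all $X_i^a(z)$ with $i\notin J$.
\end{lem}

\begin{proof}
Let $i\in J$. The derivation multiplies the individual factors as follows:
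\[
\begin{array}{c|c|c|c|c}
e_i(z)&B_i(z)&\psi_i^+(z)&f_{\tau i}(\bar z)&\psi^-_{\tau i}(\bar z)\\ \hline
z^{-1}-C'z&z^{-1}-Cz&(C-C')z&z^{-1}-Cz&(C'-C)z
\end{array}
\]
It kills $\Phi_i(z)$. Adding the relevant entries gives the result.
\end{proof}

\subsection{Proof of Proposition \ref{prop:quad}}

The element $C'$ is central, and the constant term of $\Psi_i(z)$ is invertible. Lemma \ref{lem:X} gives (I1) and (I2).

For (I3), expand the bracket into the nine terms $\{X_i^a(z),X_j^b(w)\}$. By Lemma \ref{lem:X} and \eqref{eq:pg}, only $(a,b)=(2,2),(3,1),(1,3)$ can contribute. Write $p=p_{ij}$ and $p'=p'_{ij}$. By (U2) and \eqref{eq:pg},
\begin{align*}
\{X_i^3(z),X_j^1(w)\}&=p'\,\Phi_i(z)\ot[f_{\tau i}(\bar z),e_j(w)]\psi_i^+(z),\\
\{X_i^1(z),X_j^3(w)\}&=p\,\Phi_j(w)\ot[e_i(z),f_{\tau j}(\bar w)]\psi_j^+(w).
\end{align*}
So all three terms vanish unless $j=\tau i$. In that case put $\Pi=\psi_i^+(z)\psi_j^+(w)$. By (I3) and (U4), the three terms multiplied by $q_i-q_i^{-1}$ are
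\begin{align*}
(2,2):&\quad\delta(Czw)\big(p'\Phi_i(z)-p\,\Phi_j(w)\big)\ot\Pi,\\
(3,1):&\quad p'\delta(C'zw)\Psi_i(z)-p'\delta(Czw)\Phi_i(z)\ot\Pi,\\
(1,3):&\quad-p\,\delta(C'zw)\Psi_j(w)+p\,\delta(Czw)\Phi_j(w)\ot\Pi.
\end{align*}
Their sum is $\delta(C'zw)(p'\Psi_i(z)-p\,\Psi_j(w))$, as required. \qed

\subsection{Proof of Proposition \ref{prop:cartan}}\label{sub:cartan}

We use the notation of Section \ref{sec:serre} and put $Z=\tD(S_{ij}^{k,l})$. Let
\[
D=D_{\mathbf i}-[n+1]D_{\mathbf j},
\]
and define $\partial$, $\partial'$ and $\cD$ by the same linear combination. Lemma \ref{lem:cD} gives $\cD\tD=\tD D$. So by Proposition \ref{prop:eigen},
\begin{equation}\label{eq:DZ}
\cD Z=0.
\end{equation}

Using Theorem \ref{thm:tri} in each degree, write $Z=\sum Z_{\beta,\beta'}$ with
\[
Z_{\beta,\beta'}\in\Fi\hot U^+_\beta U^0U^-_{-\beta'}.
\]
Each term of $Z$ contains at most $n+1$ modes of $e_i$ or $f_{\tau i}$ in total, and at most one mode of $e_j$ or $f_{\tau j}$. Reordering can only remove such factors. Therefore $\beta+\tau\beta'\le\omega$ whenever $Z_{\beta,\beta'}\ne0$.

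The derivation $\cD$ preserves each of these subspaces, so it kills each $Z_{\beta,\beta'}$. In \eqref{eq:cD} only the last summand lowers the degree of $U$. Hence the lowest degree component of $Z_{\beta,\beta'}$ is killed by $1\ot\partial$.

Suppose that $0\ne\beta<\omega$. Under $\sigma$, the operator $\partial$ on $U^+_\beta$ becomes multiplication by
\[
t_1^{-1}+\dots+t_a^{-1}-[n+1]t_0^{-1},
\]
where the last term is omitted if $\alpha_j$ does not occur in $\beta$. This is nonzero, so $\partial$ is injective on $U^+_\beta$ by Proposition \ref{prop:shuffle}(1). It is then injective on $U^+_\beta\ot U^0\ot U^-_{-\beta'}$, as one sees from the component of lowest degree in the first factor. Thus $Z_{\beta,\beta'}=0$. The same argument applies when $0\ne\tau\beta'<\omega$, by the isomorphism $U^-\cong U^+$.

Only $Z_{\omega,0}$, $Z_{0,\tau\omega}$ and $Z_{0,0}$ remain. The first two come from the part of $P_n$ that is free of $\kappa$, with all factors of type $X^1$ or all of type $X^3$. Up to the factor $(n+1)!$, they are the coefficients of $z_1^k\cdots z_{n+1}^kw^l$ in $\Ser(X_i^1,X_j^1)$ and $\Ser(X_i^3,X_j^3)$. They vanish by Lemma \ref{lem:X}. Hence $Z=Z_{0,0}$.

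Since $\mathbf i\cap\mathbf j=\emptyset$, a term in which $B_{j,l}$ contributes $X_j^1$ or $X_j^3$ has nonzero weight. So only $X_j^2$ contributes to $Z_{0,0}$. This proves the second assertion. \qed

\subsection{Proof of Proposition \ref{prop:pbw}}

Since $\epsilon$ kills the modes of $B_j$, Proposition \ref{prop:cartan} shows that $(\epsilon\ot1)\tD$ kills all Serre elements. So $\iota$ is defined.

The symbols of the $B_{i,r}$ in $\gr\Ui$ satisfy (U5) by (I3). They satisfy the relations $S_l=0$ by (I4), and hence (U6) by Proposition \ref{prop:shuffle}(2). We obtain a homomorphism $U^+\to\gr\Ui$. By (I2), the resulting map $U^+\ot\cH\to\gr\Ui$ is surjective.

Grade $U$ by the height of the weight. By \eqref{eq:iota}, the image of an element of filtration degree at most $N$ has no component of height greater than $N$. Taking the component of height $N$ gives a map from $\gr_N\Ui$ to $R\hot U$. Its composite with the surjection above is
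\begin{equation}\label{eq:lead}
u\ot\phi\longmapsto u\,\iota(\phi),\qquad u\in U^+,\ \phi\in\cH.
\end{equation}

We claim that $\iota:\cH\to R\ot U^0$ is injective. It suffices to check this after setting $\gamma=1$, when $U^0$ becomes commutative. The images $C$ and $k_i\psi^-_{\tau i,0}\psi^+_{i,0}$ of $C$ and $\Phi_{i,0}$ are multiplicatively independent Laurent monomials. For $m\ge1$, the image of $\Phi_{i,m}$ is a unit times $\psi^+_{i,m}$, plus terms in which the only modes of $\psi^+$ are $\psi^+_{i,m'}$ with $m'<m$. These elements are therefore algebraically independent, which proves the claim.

By Theorem \ref{thm:tri}, the map \eqref{eq:lead} is injective. Hence $U^+\ot\cH\to\gr\Ui$ is bijective, and $\iota$ is injective. \qed

\subsection{Proof of Proposition \ref{prop:zero}}

We keep the notation of Section \ref{sub:cartan}, and now regard $Z$ as an element of $\Ui\hot U^0$. Let $\cF_a\subset\Ui$ be the span of all products of elements of $\cH$, exactly one mode of $B_j$, and at most $a$ modes of $B_i$. Put $\cF_{-1}=0$. By (I2) and (I3) there is a surjection
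\begin{equation}\label{eq:Fa}
\cQ_{a\alpha_i+\alpha_j}\ot\cH\longrightarrow\cF_a/\cF_{a-1}.
\end{equation}

For $a\le n$ this map is bijective, since its composite with the map to $\gr\Ui$ is injective by Proposition \ref{prop:pbw}. The derivation $D$ preserves $\cF_a$. Under \eqref{eq:Fa} and $\sigma$, it acts on $\cF_a/\cF_{a-1}$ as multiplication by the nonzero element
\[
\sum_{s=1}^a(t_s-Ct_s^{-1})-[n+1](t_0-Ct_0^{-1})
\]
of the domain $\cH[t_0^{\pm1},\dots,t_a^{\pm1}]$. So $D$ is injective on $\cF_n$.

Next we show that the coefficients of $Z$ lie in $\cF_n$. The only terms with $n+1$ modes of $B_i$ are those in which all factors are of type $X^2$. Up to $(n+1)!$, their sum is a coefficient of
\[
\Ser(B_i,B_j)\ot\psi_i^+(z_1)\cdots\psi_i^+(z_{n+1})\psi_j^+(w).
\]
Apply Proposition \ref{prop:shuffle}(2) and \eqref{eq:Fa} with $a=n+1$. They show that each coefficient of $\Ser(B_i,B_j)$ is congruent modulo $\cF_n$ to a combination of the elements $S_{ij}^{0,l'}$, which are zero in $\Ui$.

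Suppose that $Z\ne0$. Since $U^0$ is free over $\C[\gamma^{\pm1}]$, we can write $Z=(\gamma-1)^mZ'$, where $Z'$ has coefficients in $\cF_n$ and is nonzero modulo $\gamma-1$. By \eqref{eq:DZ}, $\cD Z'=0$. By Lemma \ref{lem:partial}, both $\partial$ and $\partial'$ map $U^0$ into $(\gamma-1)U^0$. Hence $(D\ot1)Z'\equiv0$ modulo $\gamma-1$. This contradicts the injectivity of $D$ on $\cF_n$. \qed

\begin{rem}\label{rem:modes}
For $a_{ij}=-1$, the papers \cite{LW,LR,LWZ} replace (I4) by a formula for every coefficient of $\Ser(B_i,B_j)$. For transcendental $q$ this gives the same algebra. If $\tau i\ne i$, the coefficients vanish by Proposition \ref{prop:shuffle}(2). If $\tau i=i$, the last proof rewrites each of them as an element of $\cF_0$, by a rule that involves only $B_i$, $B_j$ and $\Phi_i$. The resulting expression is unique by Theorem \ref{thm:main}(2). It agrees with the formula of \cite{LW}, since in split type $A_2$ both presentations describe the affine $\imath$quantum group \cite{LW,Z}.
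\end{rem}

\end{document}
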